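\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\calclayout
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\db}{\bar\partial}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Imp}{Im}
\DeclareMathOperator{\Realp}{Re}
\DeclareMathOperator{\Aut}{Aut}

\title{Supnorm estimates for $\bar\partial$ do not pass to product domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a bounded pseudoconvex domain $\Omega\subset\C^2$, smooth and strictly pseudoconvex except at one boundary point, on which a linear operator solves $\db$ with supnorm estimates, and such that supnorm estimates fail on the product of $\Omega$ with the unit disc. They also fail on $\Omega\times\Omega$ and on the product of $\Omega$ with any bounded convex or $C^2$ domain. For the product with a disc we determine the exact loss, which is one logarithm.
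\end{abstract}
\maketitle

\section{Introduction and Main Result}

Given a domain $G\subset\C^n$, let $\F(G)$ be the Banach space of $(0,1)$ forms on $G$ that have coefficients in $L^\infty(G)$ and are $\db$-closed in the sense of distributions. We say that $G$ has supnorm estimates if every $f\in\F(G)$ equals $\db u$ for some $u\in L^\infty(G)$. Strictly pseudoconvex domains have this property, by the work of Henkin \cite{H70}, Grauert--Lieb \cite{GL70}, Kerzman \cite{K71} and \O vrelid \cite{O71}. General pseudoconvex domains do not \cite{S80,B93,FS93}, even when the boundary is real analytic \cite{D26}.

The theory for product domains goes back to Henkin's estimate on the bidisc \cite{H71}, followed by the work of Landucci \cite{L75} and by that of Sergeev--Henkin \cite{SH80} on pseudoconvex polyhedra. Chen--McNeal \cite{CM20} and Fassina--Pan \cite{FP19} built solution operators on a product out of operators on the factors. In \cite{FP19} this gives supnorm estimates on products of planar domains for data of class $C^{n-1,\alpha}$. Dong--Pan--Zhang \cite{DPZ} reached continuous data. Yuan \cite{Y22} and Li \cite{L22} reached all bounded data, which answered a question of Kerzman.

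These supnorm estimates all rely on detailed knowledge of the kernels on the factors. In $L^2$ no such knowledge is needed: Chakrabarti and Shaw \cite{CS11} proved that if $\db$ has closed range on the factors, then it has closed range on the product and the K\"unneth formula holds. One is led to ask whether there is a general principle behind the results above. \emph{If two domains have supnorm estimates, does their product have them?} We show that the answer is no, even if one factor is the unit disc $\D$ and the other has a linear solution operator.

\begin{theorem}\label{main}
There exists a bounded pseudoconvex domain $\Omega\subset\C^2$, whose boundary is $C^\infty$ and strictly pseudoconvex except at one point, with the following properties.
\begin{enumerate}[\rm(a)]
\item There is a linear operator ${\bf T}$ on $\F(\Omega)$ such that
\[
\db{\bf T}f=f\ \text{ in }\Omega,\qquad \norm{{\bf T}f}_{L^\infty(\Omega)}\le C\norm{f}_{L^\infty(\Omega)}.
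\]
\item There is a smooth form $f\in\F(\Omega\times\D)$ for which $\db u=f$ has no bounded solution. The same is true with $\D$ replaced by $\Omega$, by any bounded convex domain in $\C^m$, or by any bounded domain in $\C^m$ with $C^2$ boundary.
\end{enumerate}
\end{theorem}

On a bounded domain in $\C^2$, bounded $(0,2)$ forms have bounded primitives, by the Cauchy transform in one variable. Hence the $L^\infty$ Dolbeault cohomology of $\Omega$ and of $\D$ vanishes in every positive degree, while that of $\Omega\times\D$ does not. There is thus no K\"unneth formula in $L^\infty$. Our second theorem identifies what does survive.

\begin{theorem}\label{log}
Let $\Omega$ be any bounded domain in $\C^n$ with property {\rm(a)}. For every $f\in\F(\Omega\times\D)$ the equation $\db u=f$ has a solution with
\begin{equation}\label{upper}
|u(z,\zeta)|\le C\norm{f}_{L^\infty(\Omega\times\D)}\log\frac{e}{1-|\zeta|}.
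\end{equation}
For the domain of Theorem \ref{main} this is sharp: there are $f\in\F(\Omega\times\D)$ and constants $c,C>0$ such that every solution satisfies
\begin{equation}\label{lower}
\sup_{\Omega\times\{|\zeta|<\rho\}}|u|\ge c\log\frac1{1-\rho}-C\qquad(3/4\le\rho<1).
\end{equation}
\end{theorem}

The source of the logarithm is the polynomial $\sum_{n\le q}(\zeta/x)^n/n$. For $|x|=1$ and $|\zeta|\le 1$ its imaginary part is bounded independently of $q$, but its distance from the functions holomorphic in both $x$ and $\zeta$ is of order $\log q$. This mechanism is known from the failure of Nehari's theorem for big Hankel operators on the bidisc \cite{BT97,FeS00}. We turn it into a statement about $\db$ by letting $x$ label the ends of a hyperelliptic curve. Infinitely many such curves are then joined into one Riemann surface, and $\Omega$ is a tube around it whose radius comes from the Poincar\'e metric.

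Several of the ingredients have precedents. Branched coverings appear in Cole's counterexample to the corona theorem \cite[Chapter 4]{G78}, and a singular curve obstructs bounded solutions in \cite{D26}. The device of accumulating worse and worse pieces at a boundary point is used in \cite{B93,FS93}. Our kernels on tubes are weighted Cauchy kernels in the spirit of \cite{BA82}, and the formula behind \eqref{upper} is the usual one on products \cite{CM20,L22}.

Section \ref{S2} collects the tools we need. The curves are studied in Section \ref{S3} and joined together in Section \ref{S4}. In Section \ref{S5} we solve $\db$ on two model tubes. Section \ref{S6} constructs $\Omega$ and ${\bf T}$, and Section \ref{S7} treats the products.

\section{Preliminaries}\label{S2}

We use two classical existence theorems.

\begin{proposition}[\cite{K71,O71}; see also {\cite[Chapter VII]{R86}}]\label{henkin}
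Let $M\subset\C^2$ be a bounded strictly pseudoconvex domain with $C^\infty$ boundary. There is a bounded linear operator $S$ from the $\db$-closed $(0,1)$ forms with coefficients in $L^8(M)$ to $C(\overline M)$ such that $\db S\varphi=\varphi$. The operators can be chosen so that their norms on $\F(M)$ stay bounded under small $C^4$ perturbations of $M$.
\end{proposition}

In particular, every primitive of a locally bounded $\db$-closed $(0,1)$ form in two variables is continuous.

\begin{proposition}\label{RR}
Let $X$ be a compact Riemann surface of genus $\mathfrak g$, and let $P\subset X$ be a set of more than $2\mathfrak g-2$ points, finite in number. Let $K\subset X\setminus P$ be compact. For every bounded $(0,1)$ form $\alpha$ supported in $K$ there is a continuous function $v$ on $X\setminus P$, depending linearly on $\alpha$, such that $\db v=\alpha$ and $|v|\le A\norm{\alpha}_\infty/\operatorname{dist}(\cdot,P)$. Norms and distances refer to a fixed smooth metric, and $A$ does not depend on $\alpha$.
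\end{proposition}

Indeed, $H^1(X,\mathcal O(P))=0$ by Serre duality. Hence $\db\colon W^{1,4}\to L^4$ is onto for the line bundle $\mathcal O(P)$. Its kernel is finite dimensional, so it has a bounded right inverse, and $W^{1,4}\subset C^0$.

Three elementary lemmas will also be needed.

\begin{lemma}\label{holes}
Let $K\subset\D$ be compact, let $\eta>0$, and let $\Lambda\subset\D$ be a set whose closure contains a neighborhood of $K$. There is a finite set $E\subset\Lambda$ such that every holomorphic map $F\colon\D\to\D\setminus E$ with $F(0)\in K$ satisfies $|F'(0)|<\eta$.
\end{lemma}
\begin{proof}
Take increasing finite sets $E_j\subset\Lambda$ whose union is dense in $\Lambda$. If the lemma is false, there are maps $F_j$ omitting $E_j$ with $F_j(0)\in K$ and $|F_j'(0)|\ge\eta$. A subsequence converges to a nonconstant $F$ with $F(0)\in K$. The open set $F(\D)$ contains a point of $\bigcup E_j$. By Hurwitz's theorem so does $F_j(\D)$, for the same point and all large $j$ in the subsequence. This is a contradiction.
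\end{proof}

\begin{lemma}\label{levi}
On a Riemann surface, let $\mu$ be smooth and strictly subharmonic, and let $\beta$ be smooth and subharmonic. Assume that $d\beta\ne0$ and $\Delta\beta>0$ on $\{\beta=1\}$. Then $\varrho=|\tau|^2e^{\mu}+\beta$ is plurisubharmonic, where $\tau\in\C$, and $\{\varrho=1\}$ is a smooth strictly pseudoconvex hypersurface.
\end{lemma}
\begin{proof}
The Levi form of $\varrho$ is $e^\mu(|d\tau+\tau\partial\mu|^2+|\tau|^2\partial\db\mu)+\partial\db\beta$. On $\{\varrho=1\}$ either $\tau\neq0$ or $\beta=1$. In both cases this form is positive definite and $d\varrho\ne0$.
\end{proof}

We fix a smooth convex function $\chi$ on $(0,\infty)$ with $\chi(1)=1$, $\chi''>0$ on $(0,2)$ and $\chi=0$ on $[2,\infty)$.

\begin{lemma}\label{axis}
Let $V(\xi,\tau)$ be continuous on an open subset of $\C^2$, with $|\partial V/\partial\bar\xi|\le1$ in the sense of distributions. Then $V(\cdot,0)$ satisfies the same inequality.
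\end{lemma}
\begin{proof}
The averages of $V(\xi,\tau)$ over $|\tau|<\epsilon$ satisfy it, and they converge locally uniformly to $V(\xi,0)$.
\end{proof}

We call a locally bounded $\db$-closed $(0,1)$ form $\varphi$ in the variables $(\xi,\tau)$ \emph{reduced} if its local primitives are holomorphic on $\{\tau=0\}$. This does not depend on the choice of the primitives. If $\varphi$ is reduced and $\db V=\varphi$, then $V(\xi,\tau)-V(\xi,0)$ is also a primitive of $\varphi$ wherever it is defined.

\section{A family of hyperelliptic curves}\label{S3}

Fix an integer $q\ge4$ and put $N=2q+4$. In this section $C$ and $c$ are positive absolute constants, and $A_q\ge1$ is a constant that depends only on $q$.

Let $X$ be the compact Riemann surface of the curve $x^N+y^2=2$. It has genus $q+1$, and the differentials $x^m\,dx/y$ with $0\le m\le q$ are holomorphic on $X$. The function
\[
z=\frac1{x^N-1}=\frac1{1-y^2}
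\]
has $2N$ simple poles, and its critical values are $0,1,-1$. The set $\{2<|z|<\infty\}$ has $2N$ components, which we call \emph{sheets}. On each of them $z$ is a coordinate, and
\[
x=\epsilon\,(1+1/z)^{1/N},\qquad y=\pm(1-1/z)^{1/2},\qquad \epsilon^N=1.
\]
A sheet is \emph{positive} or \emph{negative} according to the sign of $y$. Choose a negative sheet $\Sigma_0$. For a number $R$, always assumed large in terms of $q$, set
\[
X(R)=\{|z|<2R\}\cup\Sigma_0,\qquad L=\log R.
\]
Let $\chi_0$ be a smooth function of $|z|$ with values in $[0,1]$, equal to $0$ for $|z|\le5/2$ and to $1$ for $|z|\ge3$.

We first solve $\db$ on $X(R)$. The point is that the constant in front of $RL$ does not depend on $q$.

\begin{lemma}\label{solveX}
Let $g\in L^\infty(X(R))$ vanish on $\Sigma_0$. There is a continuous function $v$ on $X(R)$, depending linearly on $g$, such that $\db v=g\,d\bar z$ and
\[
|v|\le CRL\norm g_\infty\ \text{ on }X(R),\qquad |v|\le A_q\norm g_\infty\ \text{ on }\Sigma_0.
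\]
\end{lemma}
\begin{proof}
Assume $\norm g_\infty\le1$. On each sheet $\Sigma\ne\Sigma_0$ define
\[
v_\Sigma(z)=\frac1\pi\int_{4<|\sigma|<2R}\frac{z^2}{\sigma^2}\,\frac{g(\sigma)}{z-\sigma}\,dA(\sigma).
\]
Then $\partial v_\Sigma/\partial\bar z=g$ for $4<|z|<2R$, and $v_\Sigma$ is holomorphic for $|z|<4$. The region $|\sigma|\le|z|/2$ contributes at most $C|z|\log|z|$ to the integral. The regions $|z|/2<|\sigma|<2|z|$ and $|\sigma|\ge2|z|$ contribute at most $C|z|$. Hence $|v_\Sigma|\le C|z|\log|z|$.

Let $v_0$ be equal to $\chi_0v_\Sigma$ on each $\Sigma\ne\Sigma_0$, and to zero elsewhere. The form $\alpha=g\,d\bar z-\db v_0$ is supported in $\{|z|\le4\}$ and satisfies $|\alpha|\le C|dz|$. Apply Proposition \ref{RR}, taking for $P$ the $2N-1$ poles of $z$ other than the one at the end of $\Sigma_0$. We obtain $v_1$ with $\db v_1=\alpha$, such that $|v_1|\le A_qR$ on $X(R)$ and $|v_1|\le A_q$ on $\Sigma_0$. Since $A_q\le L$ for large $R$, the function $v=v_0+v_1$ has the required properties.
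\end{proof}

We now introduce the disc variable. For $|n|\le q$ let
\[
h_n=\frac{x^{n-1}}{1-y}=x^{n-1}(1+y)\,z.
\]
If $1\le n\le q$, the only poles of $h_n$ are at the ends of the positive sheets. (At the two points where $x=\infty$ we have $|y|\sim|x|^{q+2}$.) Let $\lambda$ be equal to $\chi_0\log|z|$ on the positive sheets, and to zero elsewhere. Define a smooth function on $X(R)\times\D$ by
\begin{equation}\label{defu}
u(p,\zeta)=\sum_{n=1}^q\frac1n\Big(\lambda\,\zeta^nh_{-n}+(L-\lambda)\,\bar\zeta^nh_n\Big).
\end{equation}

\begin{lemma}\label{data}
On $X(R)\times\D$ we have
\[
|\partial u/\partial\bar z|\le C,\qquad |\partial u/\partial\bar\zeta|\le A_qR.
\]
Outside the positive sheets, $u$ is holomorphic in $(p,\bar\zeta)$ and $|u|\le A_qL$.
\end{lemma}
\begin{proof}
We have
\[
\frac{\partial u}{\partial\bar z}=\frac{\partial\lambda}{\partial\bar z}\,\frac{(1+y)z}{x}\sum_{n=1}^q\frac{(\zeta/x)^n-(\bar\zeta x)^n}{n}.
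\]
This vanishes outside the positive sheets. On these sheets the factor in front of the sum is bounded, because $|\partial\lambda/\partial\bar z|\le C/|z|$. Moreover $1/2\le|x|^N\le3/2$, so $\big||x|^{\pm n}-1\big|\le2n/N$. Replacing $x$ by $x/|x|$ therefore changes the sum by at most $4q/N\le2$, and turns it into
\[
2i\Imp\sum_{n=1}^q\frac{\omega^n}n,\qquad \omega=\zeta|x|/x\in\D.
\]
The partial sums of $\sum n^{-1}\sin n\theta$ are uniformly bounded. By the maximum principle the last expression is bounded by an absolute constant.

Next, $\partial u/\partial\bar\zeta=(L-\lambda)\sum\bar\zeta^{n-1}h_n$. On the part of the positive sheets where $3\le|z|<2R$, we have $|h_n|\le C|z|$ and $|L-\lambda|\,|z|=|z|\,|\log(R/|z|)|\le CR$. On the rest of $X(R)$ we have $|h_n|\le A_q$ and $|L-\lambda|\le L$. This gives the second bound. The last assertion holds because $\lambda=0$ outside the positive sheets.
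\end{proof}

The following lemma is the heart of the construction. It should be compared with the bound $CRL$ of Lemma \ref{solveX}. Put $\Delta_q=\{|\zeta|<1-1/q\}$.

\begin{lemma}\label{obstruction}
If $H$ is holomorphic on $\{|z|<2R\}\times\Delta_q$, then the supremum of $|u+H|$ over this set is at least $cRL\log q$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the oriented boundary of $\{|z|<R\}$. It consists of one circle on each sheet. Let $\rho=1-2/q$, and let $\Phi(\omega)=\sum_{|m|<q}(1-|m|/q)\,\omega^m$, which for $|\omega|=1$ is the Fej\'er kernel. Define
\[
I(U)=\int_\Gamma\bigg(\frac1{2\pi}\int_0^{2\pi}U(p,\rho e^{i\theta})\,\Phi(xe^{-i\theta})\,d\theta\bigg)\frac{dx}y.
\]

We first bound the norm of $I$. On $\Gamma$ we have $\big||x|^m-1\big|\le2/R$ for $|m|<q$. Hence the mean of $|\Phi(xe^{-i\theta})|$ in $\theta$ is at most $1+4q/R\le2$. From $x^N=1+1/z$ we get
\begin{equation}\label{dx}
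\frac{dx}x=-\frac{dz}{Nz(z+1)},
\end{equation}
so the integral of $|dx/y|$ over the $2N$ circles is at most $C/R$. Therefore
\begin{equation}\label{normI}
|I(U)|\le\frac CR\sup|U|.
\end{equation}

Next we show that $I(H)=0$. In the term of $\Phi$ with index $m$, integration in $\theta$ produces the $m$-th Fourier coefficient of $H(p,\rho e^{i\theta})$. For $m<0$ this coefficient is zero. For $m\ge0$ it is holomorphic in $p$, and it is integrated over $\Gamma$ against the holomorphic differential $x^mdx/y$. The result is zero by Cauchy's theorem.

It remains to compute $I(u)$. The negative circles contribute at most $CA_qL/R$, by Lemma \ref{data} and the proof of \eqref{normI}. On the union $\Gamma_+$ of the $N$ positive circles we have $\lambda=L$, so that $u=L\sum\zeta^nh_{-n}/n$. By \eqref{dx},
\[
\int_{\Gamma_+}h_{-n}\,x^n\,\frac{dx}y=-\frac1N\int_{\Gamma_+}\frac{1+y}y\,\frac{dz}{z+1}=-4\pi i,
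\]
because $y$ is holomorphic for $|z|>1$ on each positive sheet and tends to $1$ at infinity. Since $\rho^n\ge1/4$ for $n\le q/2$, the contribution of $\Gamma_+$ has modulus
\[
4\pi L\sum_{n=1}^{q-1}\Big(1-\frac nq\Big)\frac{\rho^n}n\ \ge\ \frac\pi2L\log\frac q2\ \ge\ \frac\pi4L\log q.
\]
Thus $|I(u+H)|=|I(u)|\ge\frac12L\log q$ for large $R$, and the lemma follows from \eqref{normI}.
\end{proof}

The next function will be used to separate the sheets.

\begin{lemma}\label{sep}
The function $w=z^2(z^2-1)(x+y)$ is holomorphic on $\{|z|<\infty\}$, and $dw/dz$ is locally bounded there. There is a finite set $F\subset\C$, containing $0,1,-1$, such that $w$ takes $2N$ distinct values on $z^{-1}(\sigma)$ for every $\sigma\notin F$.
\end{lemma}
\begin{proof}
The function $z(x+y)$ is holomorphic on $\{|z|<\infty\}$. Near a critical point of $z$ with critical value $a$, we can thus write $z-a=s^k$ and $w=s^k\phi(s)$, with $s$ a local coordinate and $\phi$ holomorphic. Then $dw/dz=\phi+s\phi'/k$ is bounded.

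The fiber over a small $\sigma\ne0$ consists of the points $(\epsilon x_0,\pm y_0)$, where $\epsilon^N=1$ and $|y_0|>|x_0|>0$. On it the values of $x+y$ are distinct. The discriminant of the values of $w$ on $z^{-1}(\sigma)$ is therefore a rational function of $\sigma$ that is not identically zero.
\end{proof}

\section{The Riemann surface $Y$}\label{S4}

We now let $q$ vary, and write $X_q,u_q,w_q,F_q,\dots$ for the objects of Section \ref{S3}. For each $q\ge4$ choose $R_q$ so large that Lemmas \ref{solveX}--\ref{obstruction} hold, that $F_q$ does not meet the circle $|z|=2R_q$, and that
\begin{equation}\label{choice}
L_q=\log R_q\ge2^{q+4}qA_q.
\end{equation}
Set
\[
\delta_q=\frac1{R_qL_q},\qquad b_q=2^{-q},\qquad D_q=\{|Z-b_q|<2^{-q-2}\},\qquad K_q=\{|Z-b_q|\le2\delta_qR_q\}.
\]
The discs $D_q$ have disjoint closures, and $K_q\subset D_q$. Let
\[
B=\D\setminus\Big(\{0\}\cup\bigcup_q\{|Z-b_q|\le2\delta_q\}\Big),\qquad Y_q=\{p\in X_q:|z|<2R_q\}.
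\]
We glue each $Y_q$ to $B$ by identifying the point of $\Sigma_0\cap Y_q$ that has coordinate $z$ with the point $Z=b_q+\delta_qz$ of $B$. The result is a connected open Riemann surface $Y$. The coordinate of $B$ extends to a holomorphic function $Z\colon Y\to\D\setminus\{0\}$, equal to $b_q+\delta_qz$ on $Y_q$.

For each $q$ there is a holomorphic map $\kappa_q\colon Y\to X_q(R_q)$ with
\[
Z=b_q+\delta_q\,z\circ\kappa_q.
\]
It is the identity on $Y_q$, and it sends every other point to the point of $\Sigma_0$ determined by this formula.

\begin{proposition}\label{solveY}
For every $g\in L^\infty(Y)$ there is a continuous function $v$ on $Y$, depending linearly on $g$, such that $\db v=g\,d\bar Z$ and $|v|\le C\norm g_\infty$.
\end{proposition}
\begin{proof}
Assume $\norm g_\infty\le1$. Let $g_0$ be equal to $g$ on $B$ and to zero on $\C\setminus B$, and let $v_0$ be its Cauchy transform. Then $|v_0|\le2$. The function $g-g_0\circ Z$ vanishes on $B$, so it is a sum of functions $g_q$ carried by the sets $Y_q\setminus B$, with $|g_q|\le2$. Let $v_q$ be the solution for $g_q$ given by Lemma \ref{solveX}, and put
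\[
v=v_0\circ Z+\sum_q\delta_q\,v_q\circ\kappa_q.
\]
The $q$-th term is a primitive of $g_q\,d\bar Z$. It is bounded by $2C\delta_qR_qL_q=2C$ on $Y_q$, and by $2\delta_qA_q\le2^{-q}$ outside $Y_q$. Since the $Y_q$ are disjoint, the series converges locally uniformly to a bounded solution.
\end{proof}

By Lemma \ref{sep}, the function $w_q\circ\kappa_q$ and its derivative with respect to $Z$ are bounded on $Y$. Choose $\eta_q>0$ so that both become smaller than $2^{-q}$ after multiplication by $\eta_q$, and define
\[
W=\sum_q\eta_q\,w_q\circ\kappa_q.
\]
Then $W$ is holomorphic on $Y$, and
\begin{equation}\label{W}
|W|\le1,\qquad|dW|\le|dZ|.
\end{equation}
Each term has a limit as $Z\to0$, and hence so does $W$. If $p\ne p'$ and $Z(p)=Z(p')$, then $p$ and $p'$ lie in the same $Y_q$, and $\kappa_j(p)=\kappa_j(p')$ for $j\ne q$. Therefore
\begin{equation}\label{Wsep}
W(p)-W(p')=\eta_q\big(w_q(p)-w_q(p')\big).
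\end{equation}

To embed a tube around $Y$ in $\C^2$ we must first remove small holes from $Y$. The following quantity keeps track of their effect. For an open set $\mathcal U\subset Y_q$ let
\[
m_q(\mathcal U)=\inf\Big\{\sup_{\mathcal U\times\Delta_q}|\delta_qu_q+H|\ :\ H\text{ holomorphic on }\mathcal U\times\Delta_q\Big\}.
\]
By Lemma \ref{obstruction}, $m_q(Y_q)\ge c\log q$. The function $u_q$ is bounded on $Y_q\times\D$. Riemann's extension theorem thus shows that $m_q(\mathcal U)$ does not change if finitely many points are removed from $\mathcal U$. Montel's theorem shows that
\begin{equation}\label{montel}
m_q(\mathcal U_j)\to m_q\Big(\bigcup\mathcal U_j\Big)\quad\text{for every increasing sequence }\mathcal U_j.
\end{equation}

Let $Y^\circ\subset Y$ be a connected open set on which $dZ\ne0$. For $p\in Y^\circ$ we define
\[
r(p)=|(Z\circ\Pi)'(0)|,
\]
where $\Pi\colon\D\to Y^\circ$ is a universal covering with $\Pi(0)=p$. The Poincar\'e metric of $Y^\circ$ is $|dZ|/r$, and $-\log r$ is smooth and strictly subharmonic. By the Schwarz--Pick lemma for $\D\setminus\{0\}$,
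\begin{equation}\label{rsmall}
r\le2|Z|\log(1/|Z|).
\end{equation}

\begin{lemma}\label{Yo}
There is a set $E\subset\D$, consisting of finitely many disjoint closed discs in each $D_q\setminus\partial K_q$, such that $Y^\circ=Y\setminus Z^{-1}(E)$ has the following properties.
\begin{enumerate}[\rm(i)]
\item $Y^\circ$ is connected, and $dZ\ne0$ on $Y^\circ$.
\item If $p\neq p'$ are in $Y^\circ$ and $Z(p)=Z(p')$, then $|W(p)-W(p')|>r(p)^2+r(p')^2$.
\item $m_q(Y^\circ\cap Y_q)\ge c\log q-2$ for every $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $q$. First remove small closed discs centered at the points of $(b_q+\delta_qF_q)\cap K_q$. These points include the critical values of $Z$ on $Y_q$. By \eqref{montel}, we can take the discs so small that $m_q$ drops by at most $1$. Let $K$ be the closure of what is left of $K_q$. By \eqref{Wsep} and Lemma \ref{sep}, there is $\eta>0$ such that $|W(p)-W(p')|>2\eta^2$ whenever $p\ne p'$ and $Z(p)=Z(p')\in K$.

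Apply Lemma \ref{holes} to $K$ and $\eta$, taking for $\Lambda$ the disc $D_q$ minus $\partial K_q$ and minus the boundaries of the discs just removed. Around each of the resulting points that has not yet been removed, remove a further closed disc. Again we take these so small that $m_q$ drops by at most $1$.

Once this has been done for all $q$, the map $Z\circ\Pi$ omits all the points given by Lemma \ref{holes}. Hence $r<\eta$ over $K$, which proves (ii). Finally, $Z^{-1}(E)$ is a locally finite union of disjoint closed topological discs in $Y$, so $Y^\circ$ is connected.
\end{proof}

\section{Two model domains}\label{S5}

The first model is
\[
\E=\{(\xi,\tau)\in\D\times\C:|\tau|<(1-|\xi|^2)^2\}.
\]
The group $\Aut(\D)$ acts on $\E$ by
\begin{equation}\label{action}
\gamma(\xi,\tau)=\big(\gamma(\xi),\gamma'(\xi)^2\tau\big).
\end{equation}
For a $(0,1)$ form $\varphi$ on $\E$, let $\norm\varphi_*$ be the supremum over $\gamma\in\Aut(\D)$ of the $L^\infty$ norm of $\gamma^*\varphi$ on $\E\cap\{|\xi|<1/2\}$.

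\begin{proposition}\label{egg}
There is a linear operator $Q$, defined on the reduced forms $\varphi$ on $\E$ with $\norm\varphi_*<\infty$, such that
\[
\db Q\varphi=\varphi,\qquad|Q\varphi|\le C\norm\varphi_*,\qquad Q(\gamma^*\varphi)=(Q\varphi)\circ\gamma.
\]
\end{proposition}
\begin{proof}
Assume $\norm\varphi_*\le1$. We proceed in two steps.

STEP 1: We reduce to a datum that is holomorphic in $\tau$. By Lemma \ref{levi}, the domain
\[
M=\big\{|\tau|^2(1-|\xi|^2)^{-4}+\chi(3-16|\xi|^2)<1\big\}
\]
is strictly pseudoconvex. It satisfies $\E\cap\{|\xi|<1/4\}\subset M\subset\E\cap\{|\xi|<1/2\}$. Let $S$ be the operator of Proposition \ref{henkin} for $M$, and put $S_0\varphi(\xi,\tau)=S\varphi(\xi,\tau)-S\varphi(\xi,0)$. Since $\varphi$ is reduced, the function
\[
v_\gamma=\big(S_0(\gamma^*\varphi)\big)\circ\gamma^{-1}
\]
is a primitive of $\varphi$ on $\gamma(M)$. It vanishes for $\tau=0$, and $|v_\gamma|\le C$. The map $\gamma\mapsto\gamma^*\varphi$ is continuous into $L^8(M)$, so $v_\gamma$ depends continuously on $\gamma$.

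Let $d\gamma$ be a Haar measure. Take a smooth $\vartheta\ge0$, compactly supported in $\{|\xi|<1/4\}$, with $\int\vartheta(\gamma^{-1}\xi)\,d\gamma=1$ for one, and hence every, $\xi\in\D$. Define
\begin{equation}\label{average}
v=\int\vartheta(\gamma^{-1}\xi)\,v_\gamma\,d\gamma,\qquad
\psi=-\int\frac{\partial}{\partial\bar\xi}\big[\vartheta(\gamma^{-1}\xi)\big]\,v_\gamma\,d\gamma.
\end{equation}
Then $|v|\le C$ and $\db v=\varphi-\psi\,d\bar\xi$. By invariance of $d\gamma$, the map $\varphi\mapsto v$ commutes with the action \eqref{action}. In the formula for $\psi$ we may replace $v_\gamma$ by $v_\gamma-V$, where $V$ is a fixed local primitive of $\varphi$. These differences are holomorphic, so $\psi$ is smooth, and holomorphic in $\tau$. Moreover $\psi(\xi,0)=0$ and $|\psi|\le C/(1-|\xi|^2)$. The Schwarz lemma gives
\begin{equation}\label{schwarz}
|\psi(\xi,\tau)|\le\frac{C|\tau|}{(1-|\xi|^2)^3}.
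\end{equation}

STEP 2: We solve for $\psi\,d\bar\xi$. Let $k=k(\xi,\sigma)=(1-|\sigma|^2)/(1-\bar\sigma\xi)$. Since $(1-|\xi|^2)(1-|\sigma|^2)\le|1-\bar\sigma\xi|^2$, the point $(\sigma,k^4\tau)$ lies in $\E$ whenever $(\xi,\tau)$ does. Define
\[
v'(\xi,\tau)=\frac1\pi\int_\D\frac{\psi(\sigma,k^4\tau)}{k\,(\xi-\sigma)}\,dA(\sigma).
\]
By \eqref{schwarz} the integrand is at most $C/|\xi-\sigma|$ times a locally bounded function of $(\xi,\tau)$. Apart from the factor $1/(\xi-\sigma)$ it is holomorphic in $(\xi,\tau)$, and $k=1$ when $\sigma=\xi$. Hence $\db v'=\psi\,d\bar\xi$.

For $\gamma\in\Aut(\D)$ one has the identities
\[
k(\gamma\xi,\gamma\sigma)^2\gamma'(\xi)=k(\xi,\sigma)^2\gamma'(\sigma),\qquad
k(\gamma\xi,\gamma\sigma)(\gamma\xi-\gamma\sigma)=\gamma'(\sigma)\,k(\xi,\sigma)(\xi-\sigma).
\]
Changing variables in the integral, we see that $\psi\,d\bar\xi\mapsto v'$ also commutes with \eqref{action}. It is therefore enough to estimate $v'$ at $\xi=0$. There $k=1-|\sigma|^2$ and $|\tau|<1$, so by \eqref{schwarz} the integrand is at most $C/|\sigma|$. Thus $|v'|\le C$, and we take $Q\varphi=v+v'$.
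\end{proof}

The second model describes the rounded ends of our tube. Write $\xi=s+i\theta$, and for $0<d<1/2$ let
\[
\mathcal S_d=\Big\{(\xi,\tau):1<\theta<5,\ \ |\tau|^2\Big(\frac d{2\sin d\theta}\Big)^4+\chi(\theta)<1\Big\}.
\]

\begin{proposition}\label{strip}
There are $d_0\in(0,1/2)$ and $C$ with the following property. For $0<d<d_0$ there is a linear operator $Q_d$, from the reduced forms in $\F(\mathcal S_d)$ to functions on $\mathcal S_d\cap\{\theta<4\}$, which commutes with translations in $s$ and satisfies
\[
\db Q_d\varphi=\varphi,\qquad Q_d\varphi(\xi,0)=0,\qquad|Q_d\varphi|\le C\norm\varphi_\infty.
\]
\end{proposition}
\begin{proof}
Assume $\norm\varphi_\infty\le1$. By Lemma \ref{levi} the domains
\[
M_d=\Big\{|\tau|^2\Big(\frac d{2\sin d\theta}\Big)^4+\chi(\theta)+\chi(6-\theta)+\chi(3-s)+\chi(3+s)<1\Big\}
\]
are strictly pseudoconvex. As $d\to0$ they converge smoothly to a domain of the same kind, with $1/(2\theta)$ in place of $d/(2\sin d\theta)$. The operators of Proposition \ref{henkin} for $M_d$ are thus uniformly bounded for small $d$. Note that
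\[
\mathcal S_d\cap\{\theta<4,\ |s|<1\}\subset M_d\subset\mathcal S_d.
\]
We use formulas \eqref{average} again, with $M_d$ in place of $M$, with $\gamma$ ranging over the translations in $s$, and with $\vartheta=\vartheta(s)$ supported in $(-1,1)$. As in Step 1 above, we obtain functions $v$ and $\psi$ on $\mathcal S_d\cap\{\theta<4\}$ such that $\db v=\varphi-\psi\,d\bar\xi$. Both are bounded by $C$ and vanish for $\tau=0$, and $\psi$ is smooth, and holomorphic in $\tau$.

The domain $\mathcal S_d$ has the form $|\tau|<e^{-\mu(\theta)}$, where
\[
\mu(\theta)=-2\log\frac{2\sin d\theta}d-\frac12\log\big(1-\chi(\theta)\big)
\]
is convex. Put $j(\x i,\sigma)=\exp\big(-i\mu'(\Imp\sigma)(\xi-\sigma)\big)$. Convexity gives $|j|\le e^{\mu(\Imp\xi)-\mu(\Imp\sigma)}$, so $(\sigma,j\tau)\in\mathcal S_d$ whenever $(\xi,\tau)\in\mathcal S_d$. Define
\[
v'(\xi,\tau)=\frac1\pi\int_{1<\Imp\sigma<4}\psi(\sigma,j\tau)\,\frac{e^{-(\xi-\sigma)^2}}{\xi-\sigma}\,dA(\sigma).
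\]
The Gaussian factor makes $v'$ uniformly bounded. As in Step 2 above, $\db v'=\psi\,d\bar\xi$. Also $v'$ vanishes for $\tau=0$, and the construction commutes with translations in $s$. We take $Q_d\varphi=v+v'$.
\end{proof}

\section{The domain $\Omega$ and the operator ${\bf T}$}\label{S6}

Let $Y^\circ$ be the surface of Lemma \ref{Yo}. Over each set $\{|Z|\ge\epsilon\}$ it is bounded by finitely many disjoint analytic circles. These are the unit circle of $B$, the boundaries of the holes, and the ends $|z|=2R_q$ of the sheets other than $\Sigma_0$.

Each such circle $e$ is the end of a funnel for the Poincar\'e metric, as one sees by passing to the annular covering of a loop parallel to $e$. This means that there is a universal covering
\[
\Pi_e\colon\{0<\Imp\xi<\pi\}\to Y^\circ
\]
with a real period, such that for small $d>0$ the strip $\{0<\Imp\xi<6d\}$, modulo the period, is mapped biholomorphically onto a collar of $e$. These collars shrink to $e$ as $d\to0$.

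Choose numbers $d_e\in(0,d_0)$ so small that the collars are disjoint, and that each lies over one of the discs $D_q$ or over $\{|Z|>1/2\}$. On the collar of $e$ put $\theta=\Imp\xi/d_e$, so that $0<\theta<6$. Let $\beta=\chi(\theta)$ on the collars and $\beta=0$ elsewhere. The set $Y'=\{\beta<1\}$ is obtained from $Y^\circ$ by deleting the parts of the collars where $\theta\le1$, and it is connected. By \eqref{montel} we can decrease the $d_e$ so that
\begin{equation}\label{mY}
m_q(Y'\cap Y_q)\ge c\log q-3\qquad(q\ge4).
\end{equation}

Define
\[
\Omega_1=\big\{(p,t)\in Y^\circ\times\C:|t|^2r(p)^{-4}+\beta(p)<1\big\},\qquad \iota(p,t)=\big(Z(p),W(p)+t\big),
\]
and let $\Omega=\iota(\Omega_1)$.

\begin{lemma}\label{domain}
The map $\iota\colon\Omega_1\to\Omega$ is biholomorphic. The set $\Omega$ is a bounded pseudoconvex domain whose boundary is $C^\infty$ and strictly pseudoconvex except at one point.
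\end{lemma}
\begin{proof}
By Lemma \ref{Yo}, $\iota$ is locally biholomorphic, and it is injective on $\{|t|\le r(p)^2\}$. The set $\Omega$ is bounded by \eqref{W} and \eqref{rsmall}. By Lemma \ref{levi}, $\Omega_1$ is a sublevel set of a plurisubharmonic function on the Stein manifold $Y^\circ\times\C$, and its boundary in this manifold is smooth and strictly pseudoconvex. In particular $\Omega$ is pseudoconvex.

The part of $\overline{\Omega_1}$ where $|Z|\ge\epsilon$ is compact, so $\iota$ is biholomorphic near it. Hence $\partial\Omega$ is smooth and strictly pseudoconvex at all points whose first coordinate is not zero. As $Z\to0$ we have $r\to0$, and $W$ has a limit. There is thus only one other boundary point.
\end{proof}

From now on we identify $\Omega$ with $\Omega_1$. By \eqref{W}, the size of a form in the local coordinates $(Z,t)$ is comparable to its Euclidean size, with absolute constants.

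\begin{proof}[Proof of Theorem \ref{main}\,{\rm(a)}]
Let $f\in\F(\Omega)$ with $\norm f_\infty\le1$. We remove in turn the part of $f$ along $Y'$, the part near the ends, and what is left.

STEP 1: Since $\Omega$ is pseudoconvex, $f=\db U$ for a continuous function $U$. By Lemma \ref{axis} we have $\db\,U(\cdot,0)=g\,d\bar Z$ on $Y'$, with $|g|\le C$. The function $g$ does not depend on the choice of $U$, so it depends linearly on $f$. Extend $g$ by zero to $Y$, and let $v$ be the solution given by Proposition \ref{solveY}. We regard $v$ as a function on $\Omega$ that does not depend on $t$. Then
\[
f'=f-\db v=\db\big(U(p,t)-U(p,0)\big)
\]
is reduced, and $|f'|\le C$.

STEP 2: Fix a boundary circle $e$. Put $d=d_e$ and $a(\xi)=Z(\Pi_e(d\xi))$. At the point $\Pi_e(d\xi)$ we have $r=|a'(\xi)|\cdot2d^{-1}\sin(d\Imp\xi)$. Therefore
\[
(\xi,\tau)\mapsto\big(\Pi_e(d\xi),\,a'(\xi)^2\tau\big)
\]
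is a covering map from $\mathcal S_d$ onto the part of $\Omega$ that lies over the portion $1<\theta<5$ of the collar. Its deck transformations are translations in $s$.

The function $a$ is bounded by $1$ on $\{0<\Imp\xi<6\}$. By the Cauchy estimates, the functions $Z=a(\xi)$ and $t=a'(\xi)^2\tau$ have uniformly bounded differentials on $\mathcal S_d$. The pullback of $f'$ is thus a periodic reduced form bounded by $C$. Proposition \ref{strip} gives a periodic primitive, which descends to a function $V_e$ on the part of $\Omega$ over $1<\theta<4$. It satisfies
\[
\db V_e=f',\qquad V_e(p,0)=0,\qquad|V_e|\le C.
\]

Let $\varepsilon(\theta)$ be a fixed smooth cutoff function, equal to $1$ for $\theta\le5/2$ and to $0$ for $\theta\ge3$. Let $V$ be equal to $\varepsilon V_e$ over the collar of each $e$, and to zero elsewhere. Put $f''=f'-\db V$. Over a collar,
\begin{equation}\label{fpp}
f''=(1-\varepsilon)f'-V_e\,\db\varepsilon.
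\end{equation}
This form vanishes for $\theta<5/2$. On the other hand, $\Omega$ coincides with the tube
\[
\Omega_0=\{(p,t)\in Y^\circ\times\C:|t|<r(p)^2\}
\]
except over the parts of the collars where $\theta<2$. Hence $f''$ extends by zero to a $\db$-closed reduced form on $\Omega_0$.

STEP 3: Let $\Pi\colon\D\to Y^\circ$ be a universal covering, and now put $a=Z\circ\Pi$. The map
\[
\Psi(\xi,\tau)=\big(\Pi(\xi),\,a'(\xi)^2\tau\big)
\]
is a covering of $\Omega_0$ by $\E$. Its deck group is that of $\Pi$, acting by \eqref{action}. For any $\gamma\in\Aut(\D)$, the map $\Psi\circ\gamma$ is given by the same formula with $\Pi\circ\gamma$ in place of $\Pi$. By the Cauchy estimates, $Z$ and $t$ composed with $\Psi\circ\gamma$ have differentials bounded by $C$ on $\E\cap\{|\xi|<1/2\}$.

In the coordinate $\xi$ of Step 2, the Poincar\'e metric is at least $|d\xi|/6$ where $\theta\le3$. So the form $\db\varepsilon$ in \eqref{fpp} is uniformly bounded in that metric. We conclude that $\norm{\Psi^*f''}_*\le C$. By Proposition \ref{egg}, the function $Q\Psi^*f''$ is invariant under the deck group. It descends to a function $V'$ on $\Omega_0$ with $\db V'=f''$ and $|V'|\le C$.

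We define ${\bf T}f=v+V+V'$ on $\Omega$. Each term is bounded by $C$ and depends linearly on $f$, and $\db{\bf T}f=f$.
\end{proof}

\section{The product domains}\label{S7}

\begin{proposition}\label{product}
Let $G\subset\C^m$ be a domain. Suppose that for each $q\ge4$ there are holomorphic maps $\zeta_q\colon G\to\D$ and $\phi_q\colon\Delta_q\to G$ such that $\zeta_q\circ\phi_q$ is the identity and $|d\zeta_q|\le C_Gq$ on $G$, with $C_G$ independent of $q$. Then there is a smooth $f\in\F(\Omega\times G)$ such that every solution of $\db U=f$ satisfies
\[
\sup_{\Omega\times\phi_q(\Delta_q)}|U|\ge c\log q-4\qquad(q\ge4).
\]
\end{proposition}
\begin{proof}
For $(p,t)\in\Omega$ and $\omega\in G$ define
\[
u(p,t,\omega)=\sum_q\delta_q\,u_q\big(\kappa_q(p),\zeta_q(\omega)\big).
\]
For $p\notin Y_q$, Lemma \ref{data} and \eqref{choice} show that the $q$-th term is holomorphic in $(p,\bar\omega)$ and bounded by $\delta_qA_qL_q\le2^{-q}$. Hence $u$ is smooth.

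Let $f=\db u$. At any point, at most one term contributes to $\partial u/\partial\bar Z$. This contribution is $\partial u_q/\partial\bar z$, which is bounded by an absolute constant. The contribution of the $q$-th term to $\db_\omega u$ is at most
\[
\delta_qA_qR_q\cdot C_Gq=C_G\,qA_q/L_q\le C_G2^{-q}.
\]
Thus $f\in\F(\Omega\times G)$.

Every solution has the form $U=u+H$ with $H$ holomorphic. Restrict it to the points with $p\in Y'\cap Y_q$, $t=0$ and $\omega=\phi_q(\zeta)$, where $\zeta\in\Delta_q$. There $U$ differs by at most $1$ from
\[
\delta_qu_q(p,\zeta)+H\big(p,0,\phi_q(\zeta)\big).
\]
The conclusion follows from \eqref{mY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(b)}]
Each of the domains $G$ in the statement has a boundary point at which there are both an interior tangent ball and a supporting real hyperplane. If $G$ is convex, take a boundary point nearest to some interior point. If $\partial G$ is $C^2$, take a point farthest from the origin. If $G=\Omega$, take a point farthest from the exceptional boundary point.

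Restricting to the complex normal line at this point, we find complex affine maps $\ell\colon\C^m\to\C$ and $\phi\colon\C\to\C^m$ such that
\[
\Realp\ell>0\ \text{ on }G,\qquad\ell(\phi(\sigma))=\sigma,\qquad\phi\big(\{|\sigma-1|<1\}\big)\subset G.
\]
Let $\zeta_q=(q\ell-1)/(q\ell+1)$. This function maps $G$ into $\D$, and $|d\zeta_q|\le2q|d\ell|$. The M\"obius map $\zeta_q\circ\phi$ sends $\{|\sigma-1|<1\}$ onto the disc with diameter $\big(-1,\frac{2q-1}{2q+1}\big)$, which contains $\Delta_q$. Proposition \ref{product} therefore applies with $\phi_q=\phi\circ(\zeta_q\circ\phi)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log}]
To prove \eqref{lower}, apply Proposition \ref{product} with $G=\D$ and with $\zeta_q$, $\phi_q$ the identity. Then take for $q$ the integer part of $1/(1-\rho)$.

We turn to \eqref{upper}. Let $P$ be the Bergman projection of $\D$, and let
\[
Kh(\zeta)=\frac1\pi\int_\D\frac{1-|\sigma|^2}{1-\bar\sigma\zeta}\,\frac{h(\sigma)}{\zeta-\sigma}\,dA(\sigma)
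\]
be the canonical solution operator. It is bounded on $L^\infty(\D)$, and $K(\partial h/\partial\bar\zeta)=h-Ph$ whenever $h$ and $\partial h/\partial\bar\zeta$ are bounded.

Write $f=f'+f_0\,d\bar\zeta$ with $f'=\sum f_j\,d\bar z_j$, and let $K$ and $P$ act in the variable $\zeta$. Since $f$ is $\db$-closed,
\[
\frac{\partial}{\partial\bar z_j}Kf_0=K\Big(\frac{\partial f_j}{\partial\bar\zeta}\Big)=f_j-Pf_j.
\]
This computation is justified by first integrating against a test function in $z$. Hence $\db Kf_0=f-Pf'$.

The map $\zeta\mapsto Pf'(\cdot,\zeta)$ is holomorphic with values in $\F(\Omega)$. Its norm at $\zeta$ is at most
\[
\norm f_\infty\,\frac1\pi\int_\D\frac{dA(\sigma)}{|1-\bar\sigma\zeta|^2}\le C\norm f_\infty\log\frac e{1-|\zeta|}.
\]
Because ${\bf T}$ is linear and bounded, ${\bf T}\big(Pf'(\cdot,\zeta)\big)$ is holomorphic in $\zeta$ as well. Thus
\begin{equation}\label{formula}
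u=Kf_0+{\bf T}(Pf')
\end{equation}
solves $\db u=f$ and satisfies \eqref{upper}.
\end{proof}

\begin{remark}
The operators $K$ and $P$ are bounded on $L^p(\D)$ for $1<p<\infty$. For these exponents, formula \eqref{formula} turns a bounded linear solution operator in $L^p$ on $\Omega$ into one on $\Omega\times\D$. The failure in Theorem \ref{main} is therefore a feature of the supnorm.
\end{remark}

\begin{remark}
Our domain has one boundary point at which it is not smooth. We do not know whether Theorem \ref{main} holds for a domain whose boundary is $C^\infty$ everywhere.
\end{remark}

\begin{thebibliography}{FeS00}
\bibitem[BT97]{BT97} M. Bakonyi and D. Timotin, \emph{On a conjecture of Cotlar and Sadosky on multidimensional Hankel operators}, C. R. Acad. Sci. Paris S\'er. I Math. 325 (1997), 1071--1075.
\bibitem[B93]{B93} B. Berndtsson, \emph{A smooth pseudoconvex domain in $\C^2$ for which $L^\infty$-estimates for $\db$ do not hold}, Ark. Mat. 31 (1993), 209--218.
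\bibitem[BA82]{BA82} B. Berndtsson and M. Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier 32 (1982), 91--110.
\bibitem[CS11]{CS11} D. Chakrabarti and M.-C. Shaw, \emph{The Cauchy--Riemann equations on product domains}, Math. Ann. 349 (2011), 977--998.
\bibitem[CM20]{CM20} L. Chen and J. D. McNeal, \emph{Product domains, multi-Cauchy transforms, and the $\db$ equation}, Adv. Math. 360 (2020), 106930.
\bibitem[DPZ]{DPZ} R. X. Dong, Y. Pan and Y. Zhang, \emph{Uniform estimates for the canonical solution to the $\db$-equation on product domains}, arXiv:2006.14484.
\bibitem[D26]{D26} Y.-H. Du, \emph{Failure of bounded $\db$-solvability on pseudoconvex domains of finite type}, arXiv:2611.03127.
\bibitem[FP19]{FP19} M. Fassina and Y. Pan, \emph{Supnorm estimates for $\db$ on product domains in $\C^n$}, arXiv preprint, 2019.
\bibitem[FeS00]{FeS00} S. H. Ferguson and C. Sadosky, \emph{Characterizations of bounded mean oscillation on the polydisk in terms of Hankel operators and Carleson measures}, J. Anal. Math. 81 (2000), 239--267.
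\bibitem[FS93]{FS93} J. E. Forn\ae ss and N. Sibony, \emph{Smooth pseudoconvex domains in $\C^2$ for which the corona theorem and $L^p$ estimates for $\db$ fail}, in: Complex Analysis and Geometry, Plenum, New York, 1993, 209--222.
\bibitem[G78]{G78} T. W. Gamelin, \emph{Uniform Algebras and Jensen Measures}, Cambridge University Press, 1978.
\bibitem[GL70]{GL70} H. Grauert and I. Lieb, \emph{Das Ramirezsche Integral und die L\"osung der Gleichung $\db f=\alpha$ im Bereich der beschr\"ankten Formen}, Rice Univ. Studies 56 (1970), 29--50.
\bibitem[H70]{H70} G. M. Henkin, \emph{Integral representation of functions in strictly pseudoconvex domains and applications to the $\db$-problem}, Mat. Sb. 82(124) (1970), 300--308.
\bibitem[H71]{H71} G. M. Henkin, \emph{A uniform estimate for the solution of the $\db$-problem in a Weil region}, Uspekhi Mat. Nauk 26 (1971), 211--212.
\bibitem[K71]{K71} N. Kerzman, \emph{H\"older and $L^p$ estimates for solutions of $\db u=f$ in strongly pseudoconvex domains}, Comm. Pure Appl. Math. 24 (1971), 301--379.
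\bibitem[L75]{L75} M. Landucci, \emph{On the projection of $L^2(D)$ into $H(D)$}, Duke Math. J. 42 (1975), 231--237.
\bibitem[L22]{L22} S.-Y. Li, \emph{Solving the Kerzman's problem on the sup-norm estimate for $\db$ on product domains}, arXiv:2211.01507.
\bibitem[O71]{O71} N. \O vrelid, \emph{Integral representation formulas and $L^p$-estimates for the $\db$-equation}, Math. Scand. 29 (1971), 137--160.
\bibitem[R86]{R86} R. M. Range, \emph{Holomorphic Functions and Integral Representations in Several Complex Variables}, Springer, New York, 1986.
\bibitem[SH80]{SH80} A. G. Sergeev and G. M. Henkin, \emph{Uniform estimates for solutions of the $\db$-equation in pseudoconvex polyhedra}, Mat. Sb. 112(154) (1980), 522--567.
\bibitem[S80]{S80} N. Sibony, \emph{Un exemple de domaine pseudoconvexe r\'egulier o\`u l'\'equation $\db u=f$ n'admet pas de solution born\'ee pour $f$ born\'ee}, Invent. Math. 62 (1980), 235--242.
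\bibitem[Y22]{Y22} Y. Yuan, \emph{Uniform estimates of the Cauchy--Riemann equation on product domains}, arXiv:2207.02592.
\end{thebibliography}

\end{document}
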